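\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Rm}{\mathbf{Rm}}
\newcommand{\Rc}{\mathbf{Rc}}
\newcommand{\Sc}{\mathbf{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Sharp Ricci flow smoothing for locally collapsing manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider a possibly collapsed region with Ricci curvature at least $-\delta r^{-2}$, in which the universal covers of $r$-balls have volume ratio at least $1-\delta$. For small $\delta$ we construct a Ricci flow on it, for a time comparable to $r^2$, with $|\Rm|\le C(\delta t^{-1}+\sqrt{\delta}\,r^{-2})$. The constant is dimensional and both powers of $\delta$ are optimal. Conversely, a flow with $|\Rm|\le\alpha t^{-1}$ forces the volume deficit of the local covers to be at most $C\alpha$. We also obtain a distance distortion estimate with H\"older exponent $1-C\delta$.
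\end{abstract}
\maketitle

\section{Introduction}

A Ricci flow with initial data $(M^m,g)$, $m\ge2$, is a smooth family of metrics with
\[
\partial_tg(t)=-2\Rc_{g(t)},\qquad g(0)=g;
\]
see Hamilton \cite{Ham}. By Shi's estimates \cite{Shi}, a bound $|\Rm|\le\alpha t^{-1}$ controls all derivatives of the curvature at positive times. To use the flow for smoothing one therefore needs a definite existence time and a bound on $\alpha$. The second quantity also governs how far the flow distorts distances.

For non-collapsed initial data both come from Perelman's pseudo-locality theorem \cite{Per} and its versions for Ricci curvature bounded below \cite{TW,He,WangB,HP}. For collapsed data one works on covering spaces, as in \cite{HKRX}. Huang and Wang \cite[Theorems 1.1 and 1.2]{HW} gave a local theorem of this kind. They assume that $\Rc_g\ge-(m-1)g$, that balls are Gromov--Hausdorff close to a $k$-dimensional Euclidean or flat orbifold model, and that the pseudo-local fundamental groups have rank $m-k$, with a further group-theoretic condition in the orbifold case. For each $\alpha$, sufficient closeness then gives a local flow with $|\Rm|\le\alpha t^{-1}+\varepsilon^{-2}$. It is observed in \cite[\S4.1]{HRW} that one may instead assume directly that the local universal covers are almost Euclidean. For the structure theory of such manifolds see \cite{Rong,WangJ}.

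These results are qualitative. Even for a complete manifold with $\Rc_g\ge0$ and asymptotic volume ratio $1-\delta$, the estimate of \cite[Theorem 1.6]{WangB} is $t|\Rm|\le\psi(\delta|m)$, where $\psi$ tends to zero at an unspecified rate. We determine the rate, in the local and collapsed setting. The hypothesis is phrased with Rong's local rewinding volume, and involves no model space and no group.

\begin{definition}\label{def}
Suppose that $B_g(x,r)$ has compact closure, and let $\tilde x$ be a lift of $x$ to the universal cover of $B_g(x,r)$, with the lifted metric $\tilde g$. We call $x$ \emph{$(\delta,r)$-regular} if
\[
\Rc_g\ge-\delta r^{-2}g\ \text{ on }B_g(x,r)\qquad\text{and}\qquad |B_{\tilde g}(\tilde x,r)|_{\tilde g}\ge(1-\delta)\omega_mr^m .
\]
\end{definition}

We write $B_g(K,r)$ for the open $r$-neighborhood of a set $K$.

\begin{theorem}\label{main}
There are positive constants $\delta_0,\varepsilon,C$, depending only on $m$, with the following property. Let $K$ be a compact subset of a Riemannian manifold $(M^m,g)$ such that $B_g(K,2r)$ has compact closure. Suppose that every point of $B_g(K,r)$ is $(\delta,r)$-regular, where $0<\delta\le\delta_0$. Then there is a Ricci flow on $B_g(K,r/2)\times[0,\varepsilon r^2]$ with initial metric $g$ and
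\begin{equation}\label{est}
|\Rm_{g(t)}|\ \le\ C\left(\frac{\delta}{t}+\frac{\sqrt\delta}{r^2}\right).
\end{equation}
\end{theorem}

Under the assumptions of \cite[Theorem 1.1]{HW}, the points are $(\delta,r)$-regular at a definite scale, with $\delta$ as small as we wish once the Gromov--Hausdorff distance is small enough. This is \cite[Lemma 2.4]{HW}, which rests on work of Naber and Zhang \cite{NZ}. So Theorem~\ref{main} contains that result. Our second theorem shows that the hypothesis is also necessary, again with a linear constant.

\begin{theorem}\label{converse}
There are positive constants $\alpha_0,A_2,C$, depending only on $m$, with the following property. Let $0<\alpha\le\alpha_0$. Suppose that $B=B_g(x,A_2r)$ has compact closure, that $\Rc_g\ge-\alpha r^{-2}g$ on $B$, and that some Ricci flow on $B\times[0,r^2]$ with initial metric $g$ satisfies $|\Rm|\le\alpha t^{-1}$. Then $x$ is $(C\alpha,r)$-regular.
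\end{theorem}

A bound $\alpha t^{-1}+\varepsilon^{-2}$ is at most $2\alpha t^{-1}$ for $t\le\alpha\varepsilon^2$. Hence, given a Ricci lower bound, any condition that yields the conclusion of \cite[Theorems 1.1 and 1.2]{HW} with small $\alpha$ implies $(C\alpha,r)$-regularity at a definite scale.

For complete initial data we can say more.

\begin{theorem}\label{complete}
Let $(M^m,g)$ be complete, with every point $(\delta,r)$-regular and $0<\delta\le\delta_0$. Then a complete Ricci flow from $g$ exists on $[0,\varepsilon r^2\delta^{-1/2}]$ and satisfies \eqref{est}. If $0<d=d_g(x,y)\le\sqrt t$ and $t\le\varepsilon r^2$, then
\begin{equation}\label{holder}
C^{-1}\Big(\frac{d}{\sqrt t}\Big)^{C\delta}\ \le\ \frac{d_{g(t)}(x,y)}{d}\ \le\ C\Big(\frac{\sqrt t}{d}\Big)^{C\delta}.
\end{equation}
\end{theorem}

\begin{corollary}\label{avr}
Let $(M^m,g)$ be complete with $\Rc_g\ge0$ and asymptotic volume ratio $1-\delta$, where $0<\delta\le\delta_0$. There is a complete Ricci flow from $g$ on $M\times[0,\infty)$ with $t|\Rm|\le C\delta$. Every Ricci flow from $g$ on $M\times[0,\infty)$ has $\sup t|\Rm|\ge C^{-1}\delta$.
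\end{corollary}

\begin{remark}
Both terms of \eqref{est} have the optimal order. For the first, take the product of $\mathbb R^{m-2}$ with a convex smoothing of the cone of angle $2\pi(1-\delta)$. All its points are $(\delta,r)$-regular for every $r$. Letting $r\to\infty$ and using Corollary~\ref{avr}, we see that $\delta$ cannot be replaced by $o(\delta)$, whatever the coefficient of $r^{-2}$.

For the second, let $m\ge4$ and let $K=M$ be a Ricci-flat K3 surface times a flat torus. Small balls have volume $(1+O(r^4))\omega_mr^m$, so we may take $\delta$ proportional to $r^4$. The flow is static and non-flat, so $\sqrt\delta$ cannot be replaced by $o(\sqrt\delta)$. We do not determine the best values of $\delta_0$ and $C$.
\end{remark}

Our proof uses neither pseudo-locality nor entropy. Suppose that a flow with $|\Rm|\le\alpha t^{-1}$ is given. In normal coordinates of $g(1)$, the initial metric is Euclidean up to an error $h$ of size roughly $\alpha$, outside a negligible set. The curvature at time $1$ is, up to small errors, the heat evolution of the linearized curvature of $h$ (\S2). The main new step is to linearize the two equations satisfied by the squared distance function of $g$. This expresses the linearized Ricci curvature of $h$ through the defect measure in the Laplacian comparison theorem, whose mass is $O(\delta)$ (\S3). The resulting estimates improve the assumed bound and prove Theorem~\ref{main} (\S4). The other statements are proved in \S5 and \S6.

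Several ingredients are adapted from earlier work. The inductive construction on shrinking domains is that of Hochard \cite{Hoc} and Simon--Topping \cite{ST2}. Lemma~\ref{bad} is a local form of the $L^p$ estimates of Lee, Naber and Neumayer \cite{LNN}, and its cut-off argument is in the spirit of Lee--Tam \cite{LT}. The Poisson approximation in \S3 follows Cheeger--Colding \cite{CC}.

\section{The flow in a rewinding chart}

Constants $C$ depend only on $m$, and $C_L$ may also depend on a parameter $L$. We use two standard facts about a Ricci flow with $|\Rm|\le\alpha t^{-1}$ and $\alpha$ small.

First, if $B_g(y,s)$ has compact closure in the domain of the flow, the shrinking balls lemma \cite[Corollary 3.3]{ST1} gives
\begin{equation}\label{shrink}
B_{g(t)}\big(y,s-\tfrac12\sqrt t\big)\subset B_g(y,s).
\end{equation}
Second, if $B_g(y,3\sqrt t)$ has compact closure in the domain, Shi's local estimates, in the form \cite[Theorem 1.4.2]{CZ}, give
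\begin{equation}\label{shi}
|\nabla^j\Rm|(y,t)\le C\alpha t^{-1-j/2}\qquad(j\le20).
\end{equation}

\subsection*{The setting}
A constant $A_1(m)\ge100$ will be fixed in Lemma~\ref{dist}, and $A=3A_1$. Let $0<\alpha\le\alpha_0(m)$, with $\alpha_0$ small in terms of $A_1$, and let $1\le L\le|\log\alpha|$. In this section we assume that $B_g(x,AL)$ has compact closure and carries a Ricci flow for $t\in[0,1]$ with
\begin{equation}\label{setting}
\Rc_{g(0)}\ge-\alpha g(0),\qquad|\Rm_{g(t)}|\le\alpha t^{-1}.
\end{equation}
We write $O^*(a)$ for a quantity bounded in absolute value by $Ca|\log\alpha|^C$. In particular, powers of $L$ are $O^*(1)$. Put
\[
\ell=A_1L,\qquad\tau=\alpha^{15m},\qquad N=10m^2 .
\]

Let $\B(p,s)\subset\mathbb R^m$ denote a Euclidean ball, and $\B(s)=\B(0,s)$. Since $\alpha\ell^2$ is small, the exponential map of $g(1)$ at $x$ is a local diffeomorphism
\[
\Phi:\B(2\ell)\longrightarrow B_g(x,2\ell+1).
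\]
We pull the whole flow back by $\Phi$ and keep the notation $g(t)$ and $g=g(0)$. Put $h(t)=g(t)-g_E$, where $g_E$ is the Euclidean metric. Coordinate derivatives are denoted by $\partial$ and Lebesgue measure by $|\cdot|$ or $dy$. Curvature tensors are measured with $g(t)$ and coordinate expressions with $g_E$.

\begin{lemma}\label{coord}
On $\B(2\ell)$ we have, for $0<t\le1$,
\begin{equation}\label{rough}
\tfrac12t^{C\alpha}g_E\le g(t)\le2t^{-C\alpha}g_E,\qquad|\Gamma_{ij}^k(t)|\le Ct^{-1/2-C\alpha}.
\end{equation}
For $\tau\le t\le1$ we have
\begin{equation}\label{fine}
|h(y,t)|\le C\alpha(|y|^2+|\log t|),\qquad|\partial^jh(t)|\le O^*(\alpha)t^{-j/2}\quad(1\le j\le6).
\end{equation}
\end{lemma}

\begin{proof}
At $t=1$ these are the usual estimates in normal coordinates. They follow from the Jacobi equation along rays, differentiated with respect to the ray, and \eqref{shi}. Now integrate $\partial_tg=-2\Rc$ and $\partial_t\Gamma=g^{-1}*\nabla\Rc$ backwards from $t=1$, using \eqref{shi}. This gives \eqref{rough}. On $[\tau,1]$ we have $t^{-C\alpha}\le1+C'\alpha|\log t|\le2$, which gives the bounds on $h$ and $\partial h$. The higher bounds follow inductively, by differentiating the equation for $\Gamma$ and writing $\partial=\nabla+\Gamma*$.
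\end{proof}

Let $\Theta(y)\ge1$ be the largest of the eigenvalues of the matrices $g_{ij}(y,0)$ and $g^{ij}(y,0)$. The next lemma says that almost nothing happens during the time interval $[0,\tau]$.

\begin{lemma}\label{bad}
There is a measurable set $Z\subset\B(2\ell)$ such that
\[
|h(0)-h(\tau)|\le C\alpha^2\ \text{ outside }Z,\qquad\int_{Z\cap B'}\Theta^Ndy\le C\alpha^{4m}
\]
for every Euclidean unit ball $B'$ centered in $\B(2\ell-3)$. In particular, $h(0)=O^*(\alpha)$ outside $Z$, and $\int_{B'}\Theta^Ndy\le C$.
\end{lemma}

\begin{proof}
If $\eta$ is a standard Euclidean cut-off function at unit scale, \eqref{rough} gives
\[
|\nabla\eta|^2_{g(t)}+|\Delta_{g(t)}\eta|\le Ct^{-1/2-C\alpha}.
\]
Take $\eta=1$ on $2B'$, supported in $3B'$, and put $u=\eta^{10}\Sc$. Recall that $(\partial_t-\Delta)\Sc=2|\Rc|^2$. At a negative spatial minimum of $u$,
\[
\partial_tu\ \ge\ -Ct^{-1/2-C\alpha}\eta^8|\Sc|\ =\ -Ct^{-1/2-C\alpha}|u|^{4/5}|\Sc|^{1/5}\ \ge\ -Ct^{-3/4}|u|^{4/5}.
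\]
Since $t^{-3/4}$ is integrable, $S:=\Sc+C\ge0$ on $2B'\times[0,1]$ for a suitable $C$.

Next take $\eta=1$ on $B'$, supported in $2B'$, and put $Q(t)=\int\eta^{10}S\,dV_{g(t)}$. We have $\eta^8S\le Ct^{-1/5}(1+\eta^{10}S)$ and $|2B'|_{g(t)}\le Ct^{-C\alpha}$. Hence
\begin{align*}
Q'&=\int\big(2\eta^{10}|\Rc|^2+S\Delta\eta^{10}-\eta^{10}S\Sc\big)dV_{g(t)}\\
&\ge\int_{B'}|\Rc|^2dV_{g(t)}-C\big(\alpha t^{-1}+t^{-3/4}\big)(Q+1).
\end{align*}
Use the integrating factor $t^{C\alpha}\exp(4Ct^{1/4})$ and the bounds $Q\ge0$, $Q(1)\le C$. With \eqref{rough} we obtain $\int_0^1\int_{B'}t^{C\alpha}|\Rc|^2dy\,dt\le C$. By Cauchy--Schwarz,
\[
\int_{B'}\int_0^s|\Rc|\,dt\,dy\le Cs^{1/3}\qquad(0<s\le1).
\]

Put $F=\int_0^\tau|\Rc|\,dt$. For $s\le\tau$ we have $F\le\int_0^s|\Rc|\,dt+C\alpha\log(\tau/s)$. Given $\lambda>0$, choose $s$ so that the last term equals $\lambda/2$. Chebyshev's inequality gives
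\[
|\{F>\lambda\}\cap B'|\le C\lambda^{-1}\tau^{1/3}e^{-\lambda/(C\alpha)}.
\]
So $Z=\{F>\alpha^2\}$ satisfies $\int_{Z\cap B'}e^{2NF}dy\le C\alpha^{-2}\tau^{1/3}\le C\alpha^{4m}$ for small $\alpha$. The lemma follows, because $e^{-2F}g(\tau)\le g(0)\le e^{2F}g(\tau)$.
\end{proof}

Let $d$ be the length distance of the initial metric $g$ on $\B(2\ell)$. Put $\rho_p=d(p,\cdot)$ and $B(p,s)=\{\rho_p<s\}$.

\begin{lemma}\label{dist}
If $A_1(m)$ is large enough, the following hold for $|p|\le1$.
\begin{enumerate}
\item $B(p,100L)$ has compact closure in $\B(\ell)$.
\item $d(y,z)\le|y-z|+O^*(\alpha)$ for $y,z\in\B(\ell)$.
\item On $\B(20L)$, the function $\rho_p-|\cdot-p|$ has $L^1$ norm $O^*(\alpha)$ and supremum norm $O^*(\alpha^{1/(m+1)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=m/N=1/(10m)$. A function $f=d(z,\cdot)$ satisfies $|\partial f|\le\Theta^{1/2}$. By Lemma~\ref{bad} and the inequalities of Morrey and H\"older,
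\begin{equation}\label{morrey}
d(y,z)\le C|y-z|^{1-\theta},\qquad|S|\le C|S|_g^{1-\theta}.
\end{equation}
Here $y,z\in\B(\ell+2)$ with $|y-z|\le1$, and $S$ is a Borel subset of a unit ball $B'$ as above. These constants do not depend on $A_1$, since $\alpha_0$ is small in terms of $A_1$.

(1) Let $D(y)$ be the $d$-distance from $y\in\B(\ell)$ to $\partial\B(\ell)$. We claim that, for a small $s_0(m)$, a curve from $y$ of $g$-length $s\le\min\{s_0,D(y)/3\}$ stays within Euclidean distance $C\sqrt s<1/2$ of $y$.

Suppose that it reaches Euclidean distance $a\le1/2$, and stop it when it first does so. Put $\sigma=(s/C)^{1/(1-\theta)}$. The Euclidean $\sigma$-neighborhood of the stopped curve has measure at least $C^{-1}a\sigma^{m-1}$. By \eqref{morrey} it lies in $B(y,2s)$. This ball has compact closure, so Bishop's inequality applies, and \eqref{morrey} gives $a\sigma^{m-1}\le Cs^{m(1-\theta)}$. Therefore $a\le Cs^{4/5}$, which proves the claim.

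If $D(y)\le s_0$, cut a shortest path from $y$ to $\partial\B(\ell)$ at the points where the remaining length is $(2/3)^kD(y)$, $k\ge0$. The claim applies to each piece, and summing gives $\ell-|y|\le C\sqrt{D(y)}$. So $D\ge3s_1$ on $\B(\ell-1)$ for some $s_1(m)\in(0,s_0]$. Now cut a curve from $p$ of length at most $100L$ into pieces of length at most $s_1$. By the claim it stays in $\B(2+50L/s_1)$. This proves (1) once $A_1\ge50/s_1+4$.

(2) Let $f_\sigma$ be the Euclidean mollification of $f=d(z,\cdot)$ at scale $\sigma=\alpha^2$. Then $|f-f_\sigma|\le C\sigma^{1-\theta}\le C\alpha$. By Lemma~\ref{bad},
\[
|\partial f_\sigma|\le1+O^*(\alpha)+C\sigma^{-m}\alpha^{4m}=1+O^*(\alpha).
\]
Integrate along the segment from $z$ to $y$.

(3) For $s\le100L$, Bishop's inequality and Lemma~\ref{bad} give $|B(p,s)|\le\omega_ms^m+O^*(\alpha)$. By (2), $B(p,s)$ contains $\B(p,s-O^*(\alpha))$. Hence $|B(p,s)\setminus\B(p,s)|=O^*(\alpha)$. Integrating in $s$,
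\[
\int_{\B(30L)}\big(|y-p|-\rho_p(y)\big)_+dy=O^*(\alpha).
\]
With (2) this is the $L^1$ bound. Suppose that $|y-p|-\rho_p(y)=a>0$ at some $y\in\B(20L)$. By (2), either $a=O^*(\alpha)$ or the integrand is at least $a/2$ on $\B(y,a/8)$. In both cases $a^{m+1}=O^*(\alpha)$.
\end{proof}

Let $\cR$ and $\cP$ be the linearizations at $g_E$ of the $(4,0)$ curvature tensor and of the Ricci tensor. They are second order operators with constant coefficients, and $\cP$ is a trace of $\cR$. With $\Delta_E$ the Euclidean Laplacian,
\[
2(\cP k)_{ij}=-\Delta_Ek_{ij}+\partial_iW_j+\partial_jW_i,\qquad W=\dv k-\tfrac12\partial\tr k .
\]
The operator $\cR$ annihilates every tensor $\partial_iY_j+\partial_jY_i$. Consequently $-2\cR\cP=\Delta_E\cR$.

Let $G_s(y)=(4\pi s)^{-m/2}e^{-|y|^2/4s}$. Fix a standard cut-off function $\chi$, equal to $1$ on $\B(L)$ and supported in $\B(L+1)$, and put $\Psi=\chi G_1$. Brackets $\langle\cdot,\cdot\rangle$ denote the Euclidean pairing with a test function, and $0$ is the origin of the chart.

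\begin{lemma}\label{rep}
At the point $(0,1)$ of space-time, in components,
\[
\Rm=\langle\cR h(0),\Psi\rangle+\cE,\qquad\nabla_a\nabla_b\Rc=\langle\cP h(0),\partial_a\partial_b\Psi\rangle+\cE',
\]
where $|\cE|+|\cE'|\le Ce^{-L}\alpha+O^*(\alpha^2)$.
\end{lemma}

\begin{proof}
By \eqref{fine}, on $[\tau,1]$ we have
\begin{equation}\label{lin}
\Rm=\cR h+O^*(\alpha^2)t^{-1},\qquad\partial_th=-2\Rc=-2\cP h+\mathcal Q,\qquad\mathcal Q=O^*(\alpha^2)t^{-1}.
\end{equation}
For $t\ge1/2$, the derivatives of $\mathcal Q$ up to order four are $O^*(\alpha^2)$, and $\nabla^2\Rc=\partial^2\cP h+O^*(\alpha^2)$. For a multi-index $I$ with $|I|\le2$, the function $v=\partial^I\cR h$ solves $(\partial_t-\Delta_E)v=\partial^I\cR\mathcal Q$. Thus
\begin{align*}
v(0,1)={}&\langle v(\tau),\chi G_{1-\tau}\rangle+\int_\tau^1\langle\partial^I\cR\mathcal Q,\chi G_{1-t}\rangle\,dt\\
&+\int_\tau^1\langle v,\,2\partial\chi\cdot\partial G_{1-t}+G_{1-t}\Delta_E\chi\rangle\,dt .
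\end{align*}

In the first term, move the derivatives onto the test function. By Lemma~\ref{bad}, replacing $h(\tau)$ by $h(0)$ and $G_{1-\tau}$ by $G_1$ costs $O^*(\alpha^2)$.

In the second term, move the derivatives onto the test function for $t\le1/2$ only. This term is $O^*(\alpha^2)$, because $\int_\tau^1t^{-1}dt=O^*(1)$.

In the third term, the test function and its derivatives up to order four are bounded by $Ce^{-L^2/8}$, uniformly in $t$. Move the derivatives onto it and use $|h|\le C\alpha(L^2+|\log t|)$. The result is at most $CL^{m+2}e^{-L^2/8}\alpha\le Ce^{-L}\alpha$.

Finally take $|I|=0$ for the first formula, and take $|I|=2$ and a trace for the second.
\end{proof}

\section{Initial data with almost Euclidean local covers}

We now bring in the volume hypothesis. Put $\kappa=1/(m+2)$.

\begin{prop}\label{key}
Let $0<\alpha\le\alpha_0$, $1\le L\le|\log\alpha|$ and $AL\sqrt T\le r$. Suppose that $B_g(x,AL\sqrt T)$ has compact closure and that all its points are $(\delta,r)$-regular. Suppose also that it carries a Ricci flow on $[0,T]$ with initial metric $g$ and $|\Rm|\le\alpha t^{-1}$. Then at $(x,T)$,
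\begin{align}
T^2|\nabla^2\Rc|&\le C\big(\delta+e^{-L}\alpha+\alpha^{1+\kappa}\big),\label{key1}\\
T|\Rm|&\le Ce^{-L}\alpha+C_L\big(\sqrt\delta+\alpha^{1+\kappa}\big).\label{key2}
\end{align}
\end{prop}

If $\delta\ge\alpha$, both estimates follow from \eqref{shi}. So we assume that $\delta\le\alpha$ and rescale to $T=1$. We are then in the setting of \S2. For the rest of this section $h=h(0)$, and $\nabla$, $\Delta$, $dV$ refer to the initial metric in the chart. Put $\nu=1+1/(m+1)$, so that $O^*(\alpha^\nu)\le C\alpha^{1+\kappa}$.

For $|p|\le1$ define
\[
\phi=\phi_p=\tfrac12\rho_p^2,\qquad X=y-p,\qquad\psi=\psi_p=\phi-\tfrac12|X|^2 .
\]
On $B(p,100L)$ we have
\begin{equation}\label{two}
|\nabla\phi|^2=2\phi\ \text{ a.e.},\qquad(\Delta\phi)\,dV=m\,dV-\mu,
\end{equation}
where the second equation defines the distribution $\mu=\mu_p$. By Laplacian comparison, $\mu$ is a signed measure with $\mu\ge-C\delta\,dV$.

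\begin{lemma}\label{mass}
For $s\le40L$ we have $|\mu|(B(p,s))\le C\delta s^m$.
\end{lemma}

\begin{proof}
The image of $\Phi$ lies in $B_g(\Phi(p),r)$. Since $\B(2\ell)$ is simply connected, $\Phi$ lifts to a local isometry into the universal cover of that ball. For $a\le100L$ the ball $B(p,a)$ has compact closure, so the lift maps it onto the $a$-ball about the image of $p$. Apply the Bishop--Gromov inequality in the cover and Bishop's inequality in the chart. This gives
\begin{equation}\label{vol}
\big||B(p,a)|_g-\omega_ma^m\big|\le C\delta a^m\qquad(a\le100L).
\end{equation}
Testing \eqref{two} with $(2s^2-\phi)_+$, we find
\[
\int(2s^2-\phi)_+\,d\mu=\int_{B(p,2s)}\big(2ms^2-(m+2)\phi\big)\,dV .
\]
The right side vanishes in Euclidean space, so by \eqref{vol} it is $O(\delta s^{m+2})$. Combine this with $\mu\ge-C\delta\,dV$.
\end{proof}

The next estimate is what allows us to linearize the distance function of a rough metric.

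\begin{lemma}\label{energy}
We have $\int_{\B(4L)}|\partial\psi|^2dy=O^*(\alpha^\nu)$.
\end{lemma}

\begin{proof}
Write $J=\sqrt{\det g}$. Subtract the Euclidean equation for $|X|^2/2$ from the second equation in \eqref{two}. For Lipschitz $\xi$ supported in $\B(5L)$ we get
\[
\int\partial\psi\cdot\partial\xi\,dy=\int\xi\,d\mu+\int\Big[(\partial\phi-Jg^{-1}\partial\phi)\cdot\partial\xi+m(1-J)\xi\Big]dy .
\]
Since $|\partial\phi|\le CL\Theta^{1/2}$, Lemma~\ref{bad} shows that $\partial\phi-Jg^{-1}\partial\phi$ and $1-J$ have $L^2$ norm $O^*(\alpha)$. Take $\xi=\eta^2\psi$, where $\eta$ is a Euclidean cut-off function equal to $1$ on $\B(4L)$. After absorbing terms, and with norms taken on $\B(5L)$,
\[
\int\eta^2|\partial\psi|^2dy\le O^*(\alpha^2)+C\|\psi\|_{L^\infty}\big(\|\psi\|_{L^1}+|\mu|(\B(5L))\big).
\]
Lemma~\ref{dist}(3), Lemma~\ref{mass} and $\delta\le\alpha$ finish the proof.
\end{proof}

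\begin{proof}[Proof of \eqref{key1}]
Let $\cE_1,\cE_2,\cE_3$ denote functions or vector fields whose norm in $L^1(\B(4L))$ is $O^*(\alpha^\nu)$. Substitute $\partial\phi=X+\partial\psi$ and $g=g_E+h$ in \eqref{two}. Outside $Z$ the terms of order at least two are $O^*(\alpha^2+|\partial\psi|^2)$. On $Z$ every term is bounded by $CL^2\Theta^N$. Lemmas~\ref{bad} and~\ref{energy} therefore give
\begin{equation}\label{eik}
2X\cdot\partial\psi-2\psi=h(X,X)+\cE_1
\end{equation}
and
\[
Jg^{-1}\partial\phi=X+\partial\psi+\tfrac12(\tr h)X-hX-\cE_2,\qquad mJ=m+\tfrac m2\tr h+\cE_3 .
\]
Put $W=\dv h-\frac12\partial\tr h$. The second equation in \eqref{two} becomes
\begin{equation}\label{lap}
\Delta_E\psi=W\cdot X+\tr h-\mu+\dv\cE_2+\cE_3
\end{equation}
in the sense of distributions.

We now eliminate $\psi$. Direct computation gives
\begin{align*}
\Delta_E(2X\cdot\partial\psi-2\psi)&=(2X\cdot\partial+2)\Delta_E\psi,\\
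\Delta_E\big(h(X,X)\big)&=(\Delta_Eh)(X,X)+4\dv h\cdot X+2\tr h,\\
(2X\cdot\partial+2)(W\cdot X+\tr h)&=2X^iX^j\partial_iW_j+4\dv h\cdot X+2\tr h .
\end{align*}
Apply $\Delta_E$ to \eqref{eik} and insert \eqref{lap}. We obtain
\begin{equation}\label{identity}
(\cP h)(X,X)=(X\cdot\partial+1)\mu+\tfrac12\Delta_E\cE_1-(X\cdot\partial+1)(\dv\cE_2+\cE_3).
\end{equation}

Test \eqref{identity} with $\zeta=\partial_a\partial_b\Psi$. This function is supported in $\B(3L)$, and it and its first two derivatives are bounded by $Ce^{-|y|^2/8}$. Summing the bound of Lemma~\ref{mass} over annuli, we get
\[
\big|\langle(\cP h)(y-p,y-p),\zeta\rangle\big|\le C\delta+O^*(\alpha^\nu),
\]
where $C$ does not depend on $L$. For a unit vector $v$ and any symmetric form $P$,
\[
2P(v,v)=P(y-v,y-v)+P(y+v,y+v)-2P(y,y).
\]
Using $p=0,\pm v$, we conclude that $|\langle\cP h,\zeta\rangle|\le C\delta+O^*(\alpha^\nu)$. Lemma~\ref{rep} now gives \eqref{key1}.
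\end{proof}

\begin{proof}[Proof of \eqref{key2}]
Put $\Omega=\B(10L)$. The Euclidean Sobolev inequality with exponent $2m/(m+1)$, H\"older's inequality and Lemma~\ref{bad} give
\[
\|z\|_{L^{2+1/m}(dV)}\le C_L\|\nabla z\|_{L^2(dV)}\qquad\text{for }z\in W_0^{1,2}(\Omega).
\]
Also $|\Omega|_g\le C_L$. From these two facts, Stampacchia's truncation argument \cite{Sta} gives
\begin{equation}\label{stamp}
z\in W_0^{1,2}(\Omega),\quad\Delta z=\dv_gY+f\quad\Longrightarrow\quad\|z\|_\infty\le C_L\big(\||Y|_g\|_\infty+\|f\|_\infty\big).
\end{equation}

Let $w=w_p\in W_0^{1,2}(\Omega)$ solve $\Delta w=\Delta\phi-m$. Then $b=b_p=\phi-w$ is smooth in $\Omega$ and $\Delta b=m$. By \eqref{stamp} with $Y=\nabla\phi$, we have $\|w\|_\infty\le C_L$. Hence
\[
\int_\Omega|\nabla w|^2dV=\int_\Omega w\,d\mu\le C_L\delta .
\]
For smooth compactly supported $Y,f$, with $z$ as in \eqref{stamp}, we have
\[
\int_\Omega\big(fw-g(Y,\nabla w)\big)dV=-\int_\Omega z\,d\mu .
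\]
By duality, $\int_\Omega(|w|+|\nabla w|)\,dV\le C_L\delta$. It follows that
\[
|\nabla b|^2-2b=-2g(\nabla\phi,\nabla w)+|\nabla w|^2+2w
\]
has norm at most $C_L\delta$ in $L^1(\Omega,dV)$.

Bochner's formula reads
\[
\tfrac12\Delta\big(|\nabla b|^2-2b\big)=|\nabla^2b-g|^2+\Rc(\nabla b,\nabla b).
\]
By Lemma~\ref{dist}, $\B(3L)\subset B(0,4L)$ and $B(0,8L)\Subset\Omega$. By \cite{CC} there is a cut-off function equal to $1$ on $B(0,4L)$, supported in $B(0,8L)$, with Laplacian bounded by $C_L$. Integrating against it and using $\Rc\ge-\delta g$, we get
\[
\int_{B(0,4L)}|\nabla^2b-g|^2dV\le C_L\delta .
\]

Let $\mathbf e_1,\dots,\mathbf e_m$ be the standard basis, and put $u^i=b_0-b_{\mathbf e_i}$. These functions are harmonic and bounded by $C_L$. The Cheng--Yau gradient estimate \cite{CY} gives $|\nabla u^i|\le C_L$ on $B(0,4L)$. Moreover $\int_{B(0,4L)}|\nabla^2u^i|^2dV\le C_L\delta$. By Cauchy--Schwarz and Lemma~\ref{bad}, the matrix $H_{ij}=g(\nabla u^i,\nabla u^j)$ satisfies
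\[
\int_{\B(3L)}|\partial H|\,dy\le C_L\sqrt\delta .
\]
One integration by parts gives $|\langle\cR H,\Psi\rangle|\le C_L\sqrt\delta$.

On the other hand, $u^i=y^i-\frac12+Y^i$, where $Y^i=\psi_0-\psi_{\mathbf e_i}-w_0+w_{\mathbf e_i}$. Therefore
\[
H_{ij}=(g_E)_{ij}-h_{ij}+\partial_iY^j+\partial_jY^i+\cE_{ij}.
\]
On $\B(3L)\setminus Z$ we have $|\cE|\le O^*(\alpha^2)+C|\partial Y|^2$, and on $\B(3L)\cap Z$ we have $|\cE|\le C_L\Theta$. Lemmas~\ref{bad} and~\ref{energy} and the energy bound for $w$ give $\|\cE\|_{L^1(\B(3L))}\le C_L(\delta+\alpha^{1+\kappa})$. Since $\cR$ annihilates $g_E$ and $\partial_iY^j+\partial_jY^i$,
\[
|\langle\cR h,\Psi\rangle|\le C_L\big(\sqrt\delta+\alpha^{1+\kappa}\big).
\]
Lemma~\ref{rep} now gives \eqref{key2}.
\end{proof}

\section{Starting the flow and the sharp curvature bound}

We first turn \eqref{key1} into an estimate for any local flow with small $t|\Rm|$.

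\begin{prop}\label{decay}
There are $\alpha_1(m),\varepsilon_1(m)>0$ with the following property. Suppose that $B=B_g(x,r/4)$ has compact closure and that all its points are $(\delta,r)$-regular. Let $g(t)$ be a Ricci flow from $g$ on $B\times[0,T]$, with $T\le\varepsilon_1r^2$, $|\Rm|\le\alpha t^{-1}$ and $\alpha\le\alpha_1$. Then
\[
|\Rm|(x,t)\le C\big(\delta t^{-1}+\alpha T^{-1}\big)\qquad(0<t\le T).
\]
\end{prop}

\begin{proof}
We may assume that $\delta\le\alpha$. For a constant $L_*(m)\ge1$ to be chosen, put
\[
t_j=2^{-j}T,\qquad r_j=A\sum_{i\ge j}(L_*+i)\sqrt{t_i},\qquad\beta_j=\sup_{B_g(x,r_j)\times(0,t_j]}t|\Rm| .
\]
Take $\varepsilon_1$ so small that $r_0<r/4$. Then $\beta_j\le\alpha$ for all $j$.

Along a Ricci flow, $\big|\partial_t|\Rm|\big|\le C(|\nabla^2\Rc|+|\Rm|^2)$. If $\beta_i>0$, apply \eqref{key1} with $\beta_i$ in place of $\alpha$ and with $L=\min\{L_*+i,|\log\beta_i|\}$. On $B_g(x,r_{i+1})\times(0,t_i]$ this gives
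\[
t^2\big|\partial_t|\Rm|\big|\le CE_i,\qquad E_i:=\delta+e^{-L_*-i}\beta_i+\beta_i^{1+\kappa}.
\]
The same bound is trivial if $\beta_i=0$.

Fix a point of $B_g(x,r_j)$ and a time $t\le t_j$, with $j\ge1$. Integrate backwards from time $T$, using $E_i$ on $[t_{i+1},t_i]$ for $i\le j-2$ and $E_{j-1}$ on $[t,t_{j-1}]$. We find
\[
\beta_j\le2^{-j}\alpha+C\sum_{i<j}2^{i-j}E_i .
\]
Suppose that $\beta_i\le\Lambda(\delta+2^{-i}\alpha)$ for all $i<j$. The series $\sum e^{-i}$ and $\sum2^{-\kappa i}$ converge, so
\[
\beta_j\le C_1\big(1+\Lambda e^{-L_*}+\Lambda^{1+\kappa}\alpha^\kappa\big)(\delta+2^{-j}\alpha)
\]
with $C_1=C_1(m)\ge1$. Choose $\Lambda=3C_1$. Then choose $L_*$ and $\alpha_1$ so that $\Lambda e^{-L_*}\le1$ and $\Lambda^{1+\kappa}\alpha_1^\kappa\le1$. By induction, $\beta_j\le\Lambda(\delta+2^{-j}\alpha)$ for all $j$. Apply this with $t_{j+1}<t\le t_j$.
\end{proof}

Next we need a local existence result in which the artificial boundary does not increase the size of the curvature. Part (1) below is a version of Hochard's conformal completion \cite{Hoc}. Part (2) combines DeTurck's trick \cite{DeT} with a forcing term that neutralizes the curvature created by the completion.

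\begin{lemma}\label{extend}
Let $\Omega$ be an open subset of a Riemannian $m$-manifold with metric $\gamma$. Suppose that $B_\gamma(\Omega,20)$ has compact closure, and that $|\nabla^j\Rm_\gamma|\le\lambda\le1$ on it for $j\le20$.
\begin{enumerate}
\item Some open set $\hat\Omega\supset B_\gamma(\Omega,6)$ carries a complete metric $\hat\gamma$ which equals $\gamma$ on $B_\gamma(\Omega,6)$ and has $|\hat\nabla^j\Rm_{\hat\gamma}|\le C$ for $j\le3$.
\item If $\lambda\le\lambda_0(m)$, there is a Ricci flow from $\gamma$ on $\Omega\times[0,1]$ with $|\Rm|\le C\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a function $f$ with values in $[0,1]$, form its average $y\mapsto\int_{T_y}f(\exp_yv)\varphi(|v|)\,dv$. Here $\varphi(|v|)$ is a smooth probability density supported in $|v|<1/4$. In pulled-back normal coordinates this is an integral operator with a uniformly smooth kernel. So the average has derivatives up to order six bounded by $C$. In this way we obtain smooth functions $w,\chi$ with values in $[0,1]$ and with these bounds, such that:
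\begin{itemize}
\item $w=1$ on $B_\gamma(\Omega,6)$, and $w$ is supported in $B_\gamma(\Omega,10)$;
\item $\chi=1$ on $B_\gamma(\Omega,1)$, and $\chi$ is supported in $B_\gamma(\Omega,4)$.
\end{itemize}

(1) Put $\hat\Omega=\{w>0\}$ and $\hat\gamma=w^{-2}\gamma$. Each component is complete, since $w$ is Lipschitz with compact support. In $\hat\gamma$-orthonormal frames, the curvature and its derivatives are polynomials in $w$, $\Rm_\gamma$ and their $\gamma$-covariant derivatives. This gives the bounds.

(2) On $\hat\Omega\times[0,1]$ we solve
\[
\partial_t\bar g=-2\Rc_{\bar g}+\mathcal L_V\bar g+2(1-\chi)\Rc_{\hat\gamma},\qquad\bar g(0)=\hat\gamma,
\]
where $V^l=\bar g^{ab}(\bar\Gamma^l_{ab}-\hat\Gamma^l_{ab})$. For $k=\bar g-\hat\gamma$ the equation is
\[
(\partial_t-\hat\Delta_L)k=Q(k)-2\chi\Rc_\gamma,\qquad k(0)=0 .
\]
Here $\hat\Delta_L$ is the Lichnerowicz Laplacian, and $Q$ is at least quadratic in $(k,\hat\nabla k,\hat\nabla^2k)$.

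Define parabolic H\"older norms in the pulled-back normal charts of $\hat\gamma$ of a fixed radius. This requires no injectivity radius bound. The linear problem $(\partial_t-\hat\Delta_L)k=f$, $k(0)=0$, has a unique bounded solution, and $\|k\|_{C^{2,1/2}}\le C\|f\|_{C^{0,1/2}}$. This follows by exhaustion, the maximum principle, and interior Schauder estimates in the charts. For small $k,k'$ we have
\[
\|Q(k)-Q(k')\|_{C^{0,1/2}}\le C\big(\|k\|_{C^{2,1/2}}+\|k'\|_{C^{2,1/2}}\big)\|k-k'\|_{C^{2,1/2}}.
\]
Also $\|\chi\Rc_\gamma\|_{C^{0,1/2}}\le C\lambda$. For small $\lambda$, the contraction principle gives a solution with $\|k\|_{C^{2,1/2}}\le C\lambda$. It is smooth by parabolic regularity.

On $B_\gamma(\Omega,1)$ the forcing term $2(1-\chi)\Rc_{\hat\gamma}$ vanishes and $|\Rm_{\bar g}|\le C\lambda$. Since $|V|\le C\lambda<1$, the flow of $-V$ keeps $\Omega$ inside $B_\gamma(\Omega,1)$ up to time $1$. Pulling $\bar g$ back by this flow gives the required Ricci flow.
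\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Rescale to $r=1$ and put $U_a=B_g(K,a)$. We first construct a flow with $|\Rm|\le\alpha t^{-1}$, where $\alpha$ is a dimensional multiple of $\sqrt\delta$.

Suppose that such a flow exists on $U_a\times[0,T]$, where $3/4\le a\le1$ and $T\le\varepsilon$. By \eqref{shrink} and \eqref{shi}, Lemma~\ref{extend}(2) applies to $\gamma=T^{-1}g(T)$ and $\Omega=U_{a-25\sqrt T}$, with $\lambda=C\alpha$. It continues the flow on $\Omega$ up to time $2T$, with
\[
|\Rm|\le C_2\alpha t^{-1},\qquad C_2=C_2(m)\ge1 .
\]
The continuation is smooth across $t=T$, since the equation determines all time derivatives from the metric.

Now choose the constants, using $C$ and $C_L$ from \eqref{key2}. Fix $L=L(m)\ge1$ with $Ce^{-L}C_2\le1/3$, and put $\alpha=3C_L\sqrt\delta$. Take $\delta_0$ so small that the smallness conditions above hold, and that
\[
C_2\alpha\le\min\{\alpha_0,\alpha_1,e^{-L}\},\qquad C_L(C_2\alpha)^{1+\kappa}\le\alpha/3 .
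\]
Take $\varepsilon\le\varepsilon_1$ with $AL\sqrt{2\varepsilon}\le1$. Apply \eqref{key2}, with $C_2\alpha$ in place of $\alpha$, at each point of $U_{a-(26+2AL)\sqrt T}\times(0,2T]$. On this set it restores the bound $|\Rm|\le\alpha t^{-1}$. We have thus doubled the time and reduced $a$ by at most $C\sqrt T$.

To begin the induction, apply Lemma~\ref{extend}(2) to $\gamma=T^{-1}g$ and $\Omega=U_1$. Here $T>0$ is very small, depending on $g$ and $\delta$. Repeat the doubling step until the time first reaches $\varepsilon$. The losses in $a$ form a geometric series with sum at most $C\sqrt\varepsilon$, which is less than $1/4$ for small $\varepsilon(m)$. We obtain a flow on $U_{3/4}\times[0,\varepsilon]$ with $|\Rm|\le\alpha t^{-1}$.

Finally, Proposition~\ref{decay} applies at every point of $U_{1/2}$, with $T=\varepsilon$. It gives $|\Rm|\le C(\delta t^{-1}+\alpha\varepsilon^{-1})$, which is \eqref{est}.
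\end{proof}

\section{Necessity of the volume condition}

We use the following consequence of the main theorem of Cheeger, Fukaya and Gromov \cite{CFG}; an independent proof is given in \cite{WangJ}.

\begin{quote}
$(*)$ There are $0<\iota(m)<\varrho(m)$ with the following property. In a complete $m$-manifold with sectional curvature between $-1$ and $1$, the universal cover of any $\varrho$-ball has injectivity radius at least $\iota$ at the lifts of the center.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{converse}]
Rescale to $r=1$, and use the chart of \S2 with $L=1$. We first prove that
\begin{equation}\label{chartvol}
|B(0,1)|_g\ge(1-C\alpha)\omega_m .
\end{equation}
Write $\rho=\rho_0$ and $\vartheta=y/|y|$. Measuring the radial segment with $g$ gives
\[
\rho(y)\le|y|+\tfrac12I(y),\qquad I(y)=\int_0^{|y|}h(s\vartheta,0)(\vartheta,\vartheta)\,ds .
\]
The function $f(s)=(2-s)_+^3$ is convex and non-increasing. Hence $f(\rho)\ge f(|y|)+\frac12f'(|y|)I(y)$. By Lemma~\ref{bad} and Lemma~\ref{dist}(3),
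\[
\int f(\rho)\big(\sqrt{\det g}-1\big)dy=\frac12\int f(|y|)\tr h(0)\,dy+O^*(\alpha^\nu).
\]
Fubini's theorem then gives
\begin{equation}\label{test}
\int f(\rho)\,dV_g\ \ge\ \int f(|y|)\,dy+\langle h(0),\Xi\rangle-C\alpha,
\end{equation}
where
\[
\Xi=\frac12f(|y|)g_E+\frac12|y|^{1-m}\Big(\int_{|y|}^\infty f'(s)s^{m-1}ds\Big)\vartheta\otimes\vartheta .
\]
This tensor vanishes for $|y|\ge2$, and $|\partial^j\Xi|\le C|y|^{1-m-j}$ for $j\le2$.

We claim that $|\langle h(0),\Xi\rangle|\le C\alpha$. By Lemma~\ref{bad} and H\"older's inequality with exponent $2m$, we have $|\langle h(0)-h(\tau),\Xi\rangle|\le C\alpha^2$. Also
\[
h(\tau)=h(1)+2\int_\tau^1\Rc\,dt,\qquad|\langle h(1),\Xi\rangle|\le C\alpha .
\]
For each $t$, use a cut-off function at radius $\sqrt t$ to write $\Xi=\Xi_1+\Xi_2$, with $\|\Xi_1\|_{L^1}\le C\sqrt t$ and $\|\partial^2\Xi_2\|_{L^1}\le Ct^{-1/2}$. Against $\Xi_1$ use $|\Rc|\le C\alpha t^{-1}$. Against $\Xi_2$ use \eqref{lin}, two integrations by parts, and \eqref{fine}. This gives
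\[
|\langle\Rc(t),\Xi\rangle|\le C\alpha t^{-1/2}(1+|\log t|)+O^*(\alpha^2)t^{-1}.
\]
Integrating over $[\tau,1]$ proves the claim.

Now \eqref{test} says that
\[
\int_0^2|f'(s)|\big(\omega_ms^m-|B(0,s)|_g\big)ds\le C\alpha .
\]
By Bishop's inequality the integrand is at least $-C\alpha$. So $|B(0,s)|_g\ge(1-C\alpha)\omega_ms^m$ for some $s\in[1,3/2]$. The Bishop--Gromov inequality gives \eqref{chartvol}.

It remains to pass from the chart to a covering space. Let $S(m)$ be large, let $A_2\ge A+30S$, and take $\alpha_0$ small in terms of $S$. By \eqref{shrink} and \eqref{shi}, Lemma~\ref{extend}(1) applies to $\gamma=S^{-2}g(1)$ and $\Omega=B_\gamma(x,1)$. Apply $(*)$ to a fixed rescaling of $\hat\gamma$. We obtain a $g(1)$-ball $D$ centered at $x$ whose universal cover $\tilde D$ has $g(1)$-injectivity radius at least $S/C$ at the base point. Choose $S$ with $S/C>A_1$. Then $\Phi|_{\B(A_1)}$ lifts to an injective map into $\tilde D$.

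By Lemma~\ref{dist}(1), $B(0,1)\subset\B(A_1)$, and $\Phi$ maps $B(0,1)$ onto $B_g(x,1)$. So $B_g(x,1)\subset D$. For the initial metric, the lift embeds $B(0,1)$ into the unit ball of a component of the preimage of $B_g(x,1)$ in $\tilde D$. The universal cover of $B_g(x,1)$ covers this component, so its unit ball has at least the same volume. By \eqref{chartvol}, $x$ is $(C\alpha,1)$-regular.
\end{proof}

\section{Complete initial data and distance distortion}

\begin{proof}[Proof of Theorem~\ref{complete}]
Apply Theorem~\ref{main} to an exhaustion of $M$ by compact sets. The resulting flows satisfy $|\Rm|\le Ct^{-1}$ and have the same smooth initial metric. By Chen's local estimate \cite[Corollary 3.2]{Chen}, their curvatures are uniformly bounded on each compact set, down to $t=0$. As in \cite{ST2}, the local derivative estimates then give a subsequence converging smoothly on compact subsets of $M\times[0,\varepsilon r^2]$. The limit satisfies \eqref{est}, and it is complete by \eqref{shrink}.

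At time $\varepsilon r^2$ the curvature is at most $C\sqrt\delta\,r^{-2}$. Shi's existence theorem \cite{Shi} and the doubling time estimate continue the flow for a time $C^{-1}r^2\delta^{-1/2}$, with at most twice this bound. After adjusting the constants, this proves the first assertion.

For \eqref{holder}, put $s=d^2\le t$. By \eqref{shrink}, $d_{g(s)}(x,y)\ge d/2$. The rescaled flow $s^{-1}g(s\,\cdot)$ satisfies \eqref{setting} with $\alpha=C\sqrt\delta$. Lemma~\ref{dist}(1) with $L=1$ gives $B_g(x,100d)\subset B_{g(s)}(x,A_1d)$, so $d_{g(s)}(x,y)\le A_1d$. Finally, integrate
\[
\big|\partial_{t'}\log d_{g(t')}(x,y)\big|\le C\big(\delta/t'+r^{-2}\big)
\]
over $[s,t]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{avr}]
By the Bishop--Gromov inequality, every point is $(\delta,r)$-regular for every $r$. Let $r\to\infty$ in Theorem~\ref{complete} and pass to a limit as above. This gives a complete flow on $[0,\infty)$ with $t|\Rm|\le C\delta$.

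For the lower bound, suppose that a flow from $g$ on $M\times[0,\infty)$ has $t|\Rm|\le\alpha$. We may assume that $\alpha\le\alpha_0$. Fix $x\in M$. By Theorem~\ref{converse}, $x$ is $(C\alpha,r)$-regular for every $r$. Put $s=r/(10m)$. In the universal cover of $B_g(x,r)$, the Bishop--Gromov inequality gives $|B_{\tilde g}(\tilde x,s)|_{\tilde g}\ge(1-C\alpha)\omega_ms^m$.

This ball projects injectively. Indeed, suppose that two of its points lie over the same point $y$. Lifting minimizing geodesics from $y$ shows that $B_{\tilde g}(\tilde x,r)$ covers $B_g(y,r-s)$ at least twice. Hence
\[
1\ \ge\ 2(1-\delta)\Big(1-\frac1{10m}\Big)^m\ \ge\ \frac95(1-\delta),
\]
which is false for small $\delta$. Therefore $|B_g(x,s)|_g\ge(1-C\alpha)\omega_ms^m$. Letting $r\to\infty$ gives $\delta\le C\alpha$.
\end{proof}

\end{document}
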